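\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\SPS}{\Sigma\Pi\Sigma}
\newcommand{\SPSP}{\Sigma\Pi\Sigma\Pi}

\begin{document}

\title{Simpler and Smaller Hitting Sets for\\ Bounded Depth Multilinear Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oliveira, Shpilka and Volk constructed subexponential size hitting sets for depth-$3$,
depth-$4$ and regular multilinear formulas. We prove all three of their theorems, with
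better bounds, by one short argument.

For formulas of size $\exp(n^\delta)$, our hitting set has size
$\exp(\tilde O(n^{1/2+\delta/2}))$ at depth $3$ and $\exp(\tilde O(n^{1/2+\delta}))$ at
depth $4$. The earlier exponents of $n$ were $2/3+2\delta/3$ and $2/3+4\delta/3$.

For regular formulas of size $\exp(n^\delta)$ with $\Delta$ product layers, the size is
$\exp(\tilde O(n^{1-1/(2\Delta)+\delta/2}))$. The saving in the exponent was previously
exponentially small in $\Delta$.

The hitting set is obtained by setting a few coordinates of a monomial map to zero. A
non-zero multilinear polynomial that vanishes on it has many coefficients whose leading
monomials are far apart, and a single random restriction shows that a small formula cannot
have this property. The proof is self-contained. It needs no independent hash families,
no branching programs and no preprocessing of the depth-$3$ or depth-$4$ formula.
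\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{hitting set} for a class of polynomials is a set of points that contains a non-root
of every non-zero member of the class. For multilinear polynomials in $n$ variables the
$2^n$ points of the Boolean cube always suffice. Oliveira, Shpilka and Volk~\cite{OSV16}
showed that an explicit set of subexponential size is enough for several kinds of shallow
multilinear formulas, even when the formulas are themselves of subexponential size.

Their proof first shrinks the supports of the polynomials at the bottom of the formula. It
then hashes the variables into buckets, converts the formula to a read-once branching
program in each bucket, and applies a known hitting set for such programs bucket by bucket.
In this paper we replace all of these steps by an elementary argument, which occupies
Sections~\ref{sec:reduce} and~\ref{sec:rank} and also yields smaller hitting sets.

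\subsection{Models for Computing Multilinear Polynomials}\label{sec:models}

An arithmetic formula over a field $\F$ is a tree of sum and product gates, with variables
and field elements at the leaves. It is \emph{multilinear} if no gate computes a polynomial
of degree two or more in some variable. We work with the following form of depth-$4$
formulas.

\begin{define}\label{def:Ms}
Let $M\ge1$ and $s\ge2$. An \emph{$(M,s)$-formula} is a sum of at most $M$ products
$\prod_j h_j$, where each $h_j$ is a multilinear polynomial with at most $s$ monomials, and
the factors of each product depend on pairwise disjoint sets of variables.
\end{define}

If a non-zero product is multilinear, then its factors depend on disjoint sets of
variables, because individual degrees add. So a multilinear $\SPS$ formula of top fan-in
$M$ is an $(M,n+1)$-formula, and a multilinear $\SPSP$ formula of top fan-in $M$ and size
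$S$ is an $(M,S)$-formula.

A \emph{regular} multilinear formula with fan-ins
$(a_1,p_1,\ldots,a_\Delta,p_\Delta,a_{\Delta+1})$ has alternating layers of sums and
products. Counting from the output, the $i$'th sum layer has fan-in $a_i$ and the $i$'th
product layer has fan-in $p_i$. As in \cite[Definition~6.1]{OSV16}, the size is the product
of all these numbers, and the formal degree $p_1\cdots p_\Delta$ is at most $n$. We allow
$a_{\Delta+1}=1$, so depth $d$ corresponds to $\Delta=\lfloor d/2\rfloor$.

\subsection{Polynomial Identity Testing}

Constructing a hitting set is the black-box form of polynomial identity testing (PIT), the
problem of deciding deterministically whether a given computation produces the zero
polynomial. Hitting sets imply lower bounds, since a non-zero polynomial that vanishes on
the set lies outside the class \cite{HS80,Agr05}. Conversely, to prove that a set is a
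hitting set is to prove a lower bound for \emph{every} non-zero polynomial that vanishes on
it. We take this second point of view. Our set is chosen so that all these polynomials can
be attacked by the usual rank method for multilinear formulas.

\subsection{Our Results}

\begin{remark*}
Throughout, $n\ge2$ and $|\F|\ge 2n^2$. The characteristic is arbitrary. Over a smaller
field the points are taken from an extension, as in \cite{OSV16}. We call a set of size at
most $N$ \emph{explicit} if it can be listed in $(nN)^{O(1)}$ operations. We write $\log$
for $\log_2$.
\end{remark*}

All our results use the same family of sets $\cH_k\subseteq\F^n$, defined in
Construction~\ref{con:H}.

\begin{thm}\label{thm:main}
For every integer $k\ge1$ there is an explicit set $\cH_k$ of size at most $n^{16k}$ that
hits every $(M,s)$-formula for which
\[
k>4\sqrt{n\cdot\log s\cdot\ln(M+1)} .
\]
\end{thm}

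The depth-$3$ and depth-$4$ theorems are special cases.

\begin{thm}\label{thm:d3}
Multilinear $\SPS$ formulas of top fan-in at most $2^{n^\delta}$ have an explicit hitting
set of size $2^{\tilde O(n^{1/2+\delta/2})}$.
\end{thm}

\begin{thm}\label{thm:d4}
Multilinear $\SPSP$ formulas of size at most $2^{n^\delta}$ have an explicit hitting set of
size $2^{\tilde O(n^{1/2+\delta})}$.
\end{thm}

The corresponding bounds in \cite[Theorems~1.1 and~1.3]{OSV16} are
$2^{\tilde O(n^{2/3+2\delta/3})}$ and $2^{\tilde O(n^{2/3+4\delta/3})}$. Ours are smaller
for every $\delta\ge0$. They remain subexponential for $\delta<1$ and $\delta<1/2$,
respectively, rather than for $\delta<1/2$ and $\delta<1/4$. Next we turn to regular
formulas.

\begin{thm}\label{thm:reg}
Regular multilinear formulas with $\Delta\ge1$ product layers and size at most
$2^{n^\delta}$ have an explicit hitting set of size
$2^{\tilde O(n^{1-1/(2\Delta)+\delta/2})}$.
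\end{thm}

Theorem~1.5 of \cite{OSV16} gives size $2^{\tilde O(n^{1-\delta/3})}$ for
$\delta\le5^{-\Delta-1}$. Theorem~\ref{thm:reg} gives that bound for all
$\delta\le 3/(5\Delta)$. It also shows that size $\exp(n^{1-\Omega(1/d)})$ is achievable at
depth $d$, which was left open in \cite[Section~8]{OSV16}. The lower bounds that follow
from the hitting sets improve accordingly.

\begin{cor}\label{cor:lb}
There is a multilinear polynomial in $n$ variables, whose coefficients can be found with
$2^{O(n)}$ field operations, that requires multilinear formulas of size
$2^{\Omega(n/\log^3n)}$ at depth $3$, of size $2^{\Omega(\sqrt n/\log n)}$ at depth $4$,
and of size $2^{\Omega(n^{1/\Delta}/\log^3n)}$ if the formula is regular with $\Delta$
product layers.
\end{cor}

Bounds of this strength are known by direct arguments, for more explicit polynomials
\cite{NW96,RY09}. It was asked in \cite{OSV16} whether hitting sets can reach them. At
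depths $3$ and $4$, Corollary~\ref{cor:lb} does so up to logarithmic factors in the
exponent.

\subsection{Proof Overview}

We give the variables weights such that distinct multilinear monomials of equal weight
differ in more than $5k$ variables. The monomials of largest weight in a polynomial $f$
then form an error-correcting code. Our hitting set tests whether their sum $f^*$ vanishes
at all Boolean points with fewer than $k$ zeros. If it does, then the code shatters some
set $A$ of $k$ variables. Consequently, when $f$ is written as a polynomial in the
variables of $A$, its $2^k$ coefficients have leading monomials that are pairwise far
apart. We call such a polynomial \emph{scattered}.

Now keep each variable alive with a small probability $\theta$. Consider the coefficient
matrix whose rows correspond to the live variables inside $A$ and whose columns correspond
to the live variables outside $A$. For a scattered polynomial this matrix almost always has
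full row rank, because monomials that are far apart still differ on some live variable.

A factor of an $(M,s)$-formula, on the other hand, tends to lose rank. If it contains many
variables of $A$, then by sparsity most of its rows are zero. If it contains few, then it
loses a factor of two whenever one of them is its only live variable. These losses are
independent and multiply along a product. Once $k$ exceeds $\sqrt{n\log s\log(M+1)}$ by a
constant factor, $M$ products cannot add up to full rank.

\subsection{Related Work}

\paragraph{The work of Oliveira, Shpilka and Volk \cite{OSV16}:}
This is the closest work, and we know of no other proof of its theorems for formulas of
size $2^{n^\delta}$. It relies on the quasi-polynomial hitting sets for read-once branching
programs of \cite{FS13,AGKS15}. We use none of its lemmas, but two of its ideas appear
here. One is that fixing the exponent of a variable to $0$ or $1$ removes monomials from
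sparse factors of large support. It is applied greedily there and at random here. The other
is to cut a regular formula at one layer and expand both parts, which in turn follows
Kayal, Saha and Saptharishi~\cite{KSS14}.

\paragraph{Sources of the techniques:}
The individual tools are standard. Weights given by powers modulo a prime go back to
Klivans and Spielman~\cite{KS01}, and weights that separate monomials on few variables are
used in \cite{ASS13,AGKS15}. Passing to a non-root with fewest zeros is the ``hardness of
representation'' step of Shpilka and Volkovich~\cite{SV15}. The resulting shattered set is
the one in the linear algebraic proof of the Sauer--Shelah lemma by Frankl and
Pach~\cite{FP83}. The coefficient matrix is due to Nisan~\cite{Nis91}, and its analysis
under random restrictions to Raz~\cite{Raz09} and Raz and Yehudayoff~\cite{RY09}. Versions
with polynomial entries appear in \cite{KMS13,FSTW16}. Ranks are bounded from below by
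counting leading monomials in \cite{GKKS14,KSS14}, where \cite{KSS14} uses monomials that
are far apart, and Forbes~\cite{For15} applies such counts to PIT. What we add is the
notion of a scattered polynomial, and the two lemmas that connect these tools through it.

\paragraph{Other hitting sets:}
For multilinear depth-$4$ formulas of constant top fan-in, polynomial size hitting sets are
known~\cite{SV11}. In characteristic zero, Limaye, Srinivasan and Tavenas~\cite{LST21} and
Andrews and Forbes~\cite{AF22} hit all constant depth circuits of polynomial size with
$\exp(n^\epsilon)$ points, for any $\epsilon>0$. In that regime their bounds are better
than ours, but the underlying lower bounds are too weak to handle size $2^{n^\delta}$.
Bhardwaj et al.~\cite{BLM26} recently gave polynomial size hitting sets, in characteristic
zero, for polynomials whose partial derivatives span a space of low dimension. That class
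does not contain ours, since the dimension is already $2^n$ for $x_1\cdots x_n$.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and defines the weights. Section~\ref{sec:reduce}
constructs $\cH_k$ and shows that the polynomials it misses are scattered, and
Section~\ref{sec:rank} proves a lower bound for scattered polynomials. The results are
deduced in Sections~\ref{sec:hit}--\ref{sec:lb}, and Section~\ref{sec:open} lists open
questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Basic Definitions}

We identify subsets of $[n]=\{1,\ldots,n\}$ with sets of variables, and write
$x^u=\prod_{i\in u}x_i$. The \emph{distance} between $x^u$ and $x^v$ is the size of the
symmetric difference of $u$ and $v$. When a set $A\subseteq[n]$ is understood, we expand a
multilinear polynomial as
\[
f=\sum_{u\subseteq A}x^u f_u ,
\]
where the coefficients $f_u$ do not depend on the variables of $A$.

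A \emph{monomial order} is a total order on all monomials that is preserved under
multiplication by a monomial. The largest monomial of a non-zero polynomial $f$ is denoted
$\LM(f)$. It satisfies $\LM(fg)=\LM(f)\LM(g)$.

\begin{define}[Scattered Polynomials]
A multilinear polynomial $f$ is \emph{$k$-scattered} if, for some set $A$ of $k$ variables
and some monomial order, all $2^k$ coefficients $f_u$ are non-zero and the monomials
$\LM(f_u)$ are at pairwise distance at least $4k$.
\end{define}

\subsection{Weights}

Let $q$ be the smallest prime larger than $n$. By Bertrand's postulate, $q\le2n$. Given
$k\ge1$, we assign to $x_i$ the \emph{weight}
\[
w_i=\bigl(i^j \bmod q\bigr)_{0\le j<5k}\in\{0,\ldots,q-1\}^{5k}.
\]
The weight of a monomial $\prod_i x_i^{e_i}$ is the integer vector $\sum_i e_iw_i$. We
compare weights lexicographically. Ordering monomials by weight, and breaking ties
lexicographically by exponent vector, gives a monomial order.

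\begin{lem}\label{lem:weights}
Distinct multilinear monomials of equal weight are at distance more than $5k$.
\end{lem}

\begin{proof}
If $x^u$ and $x^v$ have equal weight, then the vectors $w_i$ with $i$ in the symmetric
difference of $u$ and $v$ satisfy a linear relation with coefficients $\pm1$. Modulo $q$,
the $w_i$ are Vandermonde vectors with distinct nodes, so any $5k$ or fewer of them are
linearly independent.
\end{proof}

\section{Reducing to Scattered Polynomials}\label{sec:reduce}

For $t=(t_0,\ldots,t_{5k-1})$ we write $t^{w_i}=\prod_j t_j^{w_{i,j}}$.

\begin{construct}[The hitting set]\label{con:H}
Fix a set $T\subseteq\F$ of size $2n^2$, and let
\[
\cH_k=\Bigl\{(b_1t^{w_1},\ldots,b_nt^{w_n}) \;:\; t\in T^{5k},\ \
b\in\{0,1\}^n\text{ has fewer than $k$ zeros}\Bigr\}.
\]
\end{construct}

This set is explicit, and $|\cH_k|\le(2n^2)^{5k}\cdot n^k\le n^{16k}$. The next lemma makes
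no assumption on the complexity of $f$.

\begin{lem}\label{lem:reduce}
Every non-zero multilinear polynomial $f$ that vanishes on $\cH_k$ is $k$-scattered.
\end{lem}

\begin{proof}
Let $\omega$ be the largest weight of a monomial of $f$, and let $f^*\ne0$ be the sum of
the terms of $f$ of weight $\omega$. Suppose $b\in\{0,1\}^n$ has fewer than $k$ zeros. The
polynomial $f(b_1t^{w_1},\ldots,b_nt^{w_n})$ has degree less than $2n^2$ in each $t_j$ and
vanishes on $T^{5k}$, so it is identically zero. Its coefficient of $t^\omega$ is $f^*(b)$.
Hence $f^*(b)=0$.

A non-zero multilinear polynomial cannot vanish on all of $\{0,1\}^n$. Choose a Boolean
point $b$ with $f^*(b)\ne0$ that has as few zeros as possible, and let $A'$ be the set of
its zero coordinates. We have just seen that $|A'|\ge k$. Substitute $1$ in $f^*$ for all
variables outside $A'$. By the choice of $b$, the result vanishes on $\{0,1\}^{A'}$ except
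at the origin, so it equals
\[
f^*(b)\cdot\prod_{i\in A'}(1-x_i).
\]

Let $A\subseteq A'$ have size $k$, and let $u\subseteq A$. The monomial $x^u$ occurs in
this product, so $f^*$ has a monomial whose variables in $A$ are exactly those of $u$. In
other words, $x^uf_u$ contains a monomial of weight $\omega$. Thus $f_u\neq0$, and since
$\omega$ is the largest weight in $f$, the monomial $x^u\LM(f_u)$ has weight exactly
$\omega$. By Lemma~\ref{lem:weights}, any two of the monomials $x^u\LM(f_u)$ differ in more
than $5k$ variables. At most $k$ of these variables are in $A$, so the monomials
$\LM(f_u)$ are at pairwise distance more than $4k$.
\end{proof}

\section{A Lower Bound for Scattered Polynomials}\label{sec:rank}

\begin{lem}\label{lem:rank}
If a $k$-scattered polynomial $f$ in $n$ variables has an $(M,s)$-formula, then
\[
k^2\le16\,n\cdot\log s\cdot\ln(M+1).
\]
\end{lem}

\begin{proof}
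Fix a set $A$ and a monomial order for which $f$ is scattered, and let $B=[n]\setminus A$.
Put
\[
L=2\log s\qquad\text{and}\qquad\theta=\frac{k}{2Ln}\le\frac14 .
\]
Declare each variable \emph{live} independently with probability $\theta$. Let
$Y\subseteq A$ and $Z\subseteq B$ be the live variables. Independently, pick a uniformly
random subset $U\subseteq A$.

Let $V\subseteq[n]$, and let $h$ be a multilinear polynomial in the variables of $V$. We
associate with $V$ and $h$ a random matrix. It has a row for each of the $2^{|Y\cap V|}$
sets $u\subseteq A\cap V$ that agree with $U\cap V$ outside $Y$. It has a column for each
multilinear monomial in $Z\cap V$. Row $u$ lists the coefficients of $h_u$, viewed as a
polynomial in $Z$ over the field of rational functions $\F(B\setminus Z)$. Define
\[
\rho_V(h)=\frac{\text{rank of the matrix}}{\text{number of rows}}\in[0,1].
\]

The matrix is linear in $h$, so $\rho_V$ is subadditive. If $h$ and $h'$ are polynomials on
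disjoint sets $V$ and $V'$, then the matrix of $hh'$ is the Kronecker product of their
matrices, so $\rho_{V\cup V'}(hh')=\rho_V(h)\rho_{V'}(h')$. Moreover, rank does not change
under field extensions, so $\rho_V(h)$ depends only on the random choices inside $V$. By
independence,
\begin{equation}\label{eq:mult}
\E\,\rho_{V\cup V'}(hh')=\E\,\rho_V(h)\cdot\E\,\rho_{V'}(h').
\end{equation}
We bound $\E\,\rho_{[n]}(f)$ from both sides.

\paragraph{Step 1 (scattered polynomials have full rank):}
Suppose that the monomials $\LM(f_u)$, as $u$ ranges over the rows, have pairwise distinct
restrictions to $Z$. Then the rows are linearly independent. Indeed, after clearing
denominators, a dependency reads $\sum_uc_uf_u=0$ with $c_u\in\F[B\setminus Z]$ not all
zero. The leading monomials $\LM(c_u)\LM(f_u)$ of the non-zero summands are distinct,
because they differ on $Z$. The largest of them cannot cancel.

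Given $Y$ and $U$, there are fewer than $4^{|Y|}$ pairs of rows. For each pair, the two
leading monomials differ in at least $4k$ variables of $B$, so they agree on $Z$ with
probability at most $(1-\theta)^{4k}$. As $\E\,4^{|Y|}=(1+3\theta)^k$, a union bound gives
\begin{equation}\label{eq:lower}
\E\,\rho_{[n]}(f)\ \ge\ 1-(1+3\theta)^k(1-\theta)^{4k}\ \ge\ 1-e^{-\theta k}.
\end{equation}

\paragraph{Step 2 (sparse factors lose rank):}
Let $h$ be a multilinear polynomial on $V$ with at most $s$ monomials, and let
$r=|A\cap V|$. We claim that
\begin{equation}\label{eq:factor}
\E\,\rho_V(h)\ \le\ \exp\Bigl(-\frac\theta2\bigl(r-\theta L|V|\bigr)\Bigr).
\end{equation}

Suppose first that $r>L$. At most $s$ of the coefficients $h_u$ are non-zero. Given $Y$,
each $u\subseteq A\cap V$ indexes a row with probability $2^{|Y\cap V|-r}$. So the expected
fraction of non-zero rows is at most $s2^{-r}\le2^{-r/2}\le e^{-\theta r/2}$, which implies
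\eqref{eq:factor}.

Suppose now that $r\le L$. Consider the event that $V$ contains exactly one live variable,
and that this variable is in $A$. Its probability is
\[
r\theta(1-\theta)^{|V|-1}\ \ge\ r\theta\bigl(1-\theta|V|\bigr)\ \ge\
\theta\bigl(r-\theta L|V|\bigr).
\]
When it occurs, the matrix has two rows and one column, so $\rho_V(h)\le1/2$. Hence
$\E\,\rho_V(h)\le1-\frac\theta2(r-\theta L|V|)$, and \eqref{eq:factor} follows from
$1-y\le e^{-y}$.

\paragraph{Step 3 (adding up):}
Let $\prod_jh_j$ be one of the products in the formula. Partition $[n]$ into sets $V_j$
such that $V_j$ contains the variables of $h_j$. By \eqref{eq:mult} and \eqref{eq:factor},
\[
\E\,\rho_{[n]}\Bigl(\prod_jh_j\Bigr)\ \le\
\exp\Bigl(-\frac\theta2\bigl(k-\theta Ln\bigr)\Bigr)\ =\ e^{-\theta k/4}.
\]
Subadditivity gives $\E\,\rho_{[n]}(f)\le Me^{-\theta k/4}$. Together with
\eqref{eq:lower}, this shows that $1\le(M+1)e^{-\theta k/4}$. The lemma follows, since
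$\theta k/4=k^2/(16\,n\log s)$.
\end{proof}

\section{Hitting Set for Depth-$3$ and Depth-$4$ Multilinear Formulas}\label{sec:hit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The size of $\cH_k$ was bounded after Construction~\ref{con:H}. If an $(M,s)$-formula
computes a non-zero polynomial that vanishes on $\cH_k$, then this polynomial is
$k$-scattered by Lemma~\ref{lem:reduce}. Lemma~\ref{lem:rank} then gives
$k\le4\sqrt{n\log s\ln(M+1)}$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:d3} and~\ref{thm:d4}]
Apply Theorem~\ref{thm:main} with $M=2^{n^\delta}$ and the smallest admissible $k$. At
depth $3$ we have $s=n+1$, so $k=O(n^{1/2+\delta/2}\sqrt{\log n})$. At depth $4$ we have
$s=2^{n^\delta}$, so $k=O(n^{1/2+\delta})$.
\end{proof}

\section{Multilinear Regular Formulas}\label{sec:reg}

Theorem~\ref{thm:main} depends on the formula only through the product
$\log s\cdot\ln(M+1)$. It is therefore enough to cut a regular formula at the product layer
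of largest fan-in.

\begin{lem}\label{lem:reg}
A polynomial computed by a regular multilinear formula of size $S$ with $\Delta\ge1$
product layers has an $(M,s)$-formula with
\[
\log s\cdot\ln(M+1)\ \le\ n^{1-1/\Delta}\cdot\log(n+1)\cdot\log(2S).
\]
\end{lem}

\begin{proof}
As observed by Raz~\cite{Raz09}, we may assume that no variable labels leaves below two
different children of a product gate. Indeed, if the gate computes zero, relabel all the
leaves below it by $0$. Otherwise, for each variable, at most one child computes a
polynomial that depends on it, and we replace the variable by $0$ below the other children.
These changes preserve the fan-ins, multilinearity and the output.

Let $p_j$ be the largest product fan-in, and put $P=p_1\cdots p_{j-1}$ and
$Q=p_{j+1}\cdots p_\Delta$. Since $p_j\ge(p_1\cdots p_\Delta)^{1/\Delta}$, we have
\[
PQ\le(p_1\cdots p_\Delta)^{1-1/\Delta}\le n^{1-1/\Delta}.
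\]

Expand the top $2j$ layers by the distributive law. A term of the expansion is obtained by
descending from the output, keeping one child of each sum gate and all children of each
product gate. For $i\le j$, it visits $p_1\cdots p_{i-1}\le P$ gates of the $i$'th sum
layer. So there are at most $(a_1\cdots a_j)^P\le S^P$ terms.

Each term is a product of subformulas that feed into the $j$'th product layer. Any two of
its factors have a product gate as their lowest common ancestor, and thus have no variable
in common. Each factor is multilinear of degree at most $Q$, so it has at most $(n+1)^Q$
monomials. We obtain an $(M,s)$-formula with $M=S^P$ and $s=(n+1)^Q$, and
$\log s\cdot\ln(M+1)\le Q\log(n+1)\cdot P\log(2S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By Lemma~\ref{lem:reg} and Theorem~\ref{thm:main}, a single set $\cH_k$ with
$k=O(n^{1-1/(2\Delta)+\delta/2}\sqrt{\log n})$ hits all the formulas in the class, whatever
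their fan-ins.
\end{proof}

\section{Lower Bounds for Bounded Depth Multilinear Formulas}\label{sec:lb}

The argument is that of \cite{HS80,Agr05}.

\begin{proof}[Proof of Corollary~\ref{cor:lb}]
Let $n$ be large and let $k=\lfloor n/(17\log n)\rfloor$, so that $|\cH_k|<2^n$. Vanishing
on $\cH_k$ imposes fewer than $2^n$ homogeneous linear conditions on the $2^n$ coefficients
of a multilinear polynomial. Gaussian elimination finds a non-zero solution $f$. By
Theorem~\ref{thm:main}, every $(M,s)$-formula for $f$ satisfies
\[
\log s\cdot\ln(M+1)\ \ge\ \frac{k^2}{16n}\ =\ \Omega\Bigl(\frac{n}{\log^2n}\Bigr).
\]
For a formula of size $S$, take $(M,s)=(S,n+1)$ at depth $3$, take $(M,s)=(S,S)$ at depth
$4$, and use Lemma~\ref{lem:reg} in the regular case.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:open}

Lemma~\ref{lem:rank} cannot be pushed below $k\approx\sqrt n$. If $m_1,\ldots,m_k$ are
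multilinear monomials of degree $4k$ on disjoint sets of new variables, then
$\prod_{i=1}^k(1+x_im_i)$ is $k$-scattered, has $4k^2+k$ variables, and is a
$(1,2)$-formula. This example uses the fourth layer. Do multilinear depth-$3$ formulas have
explicit hitting sets of quasi-polynomial size?

The question raised in \cite{OSV16} about formulas that are not regular is not settled
here. By Lemma~\ref{lem:reduce}, it would suffice to show that for each constant $d$ there
is an $\epsilon>0$ such that $n^{1-\epsilon}$-scattered polynomials require depth-$d$
multilinear formulas of size $2^{n^{\epsilon}}$. We do not know whether this is true.

\end{document}
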